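\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gpk}{\gamma_{P,k}}

\title{Generalized power domination in claw-free graphs\\ of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lu and Ye recently proved that a connected claw-free $r$-regular graph of order $n$ with $r\le 2k+1$ has $k$-power domination number at most $n/(r+1)$. We remove both the regularity assumption and the restriction on the degree. Every claw-free graph $G$ of order $n$ and minimum degree at least $\delta$ satisfies $\gpk(G)\le n/\min\{\delta+1,2k+2\}$, and this is best possible for every $\delta\le 3k+2$. For $\delta\ge 3k+2$ we prove $\gpk(G)\le 2n/(\delta+k+2)$, and equality is attainable exactly when $\delta+1$ is an odd multiple of $k+1$. For fixed $k$ and large $r$, the best constant for claw-free $r$-regular graphs lies between $2/(r+k+4)$ and $2/(r+k+2)$. For arbitrary $r$-regular graphs, the best constant is asymptotic to $\ln(r/k)/r$ whenever $r/k\to\infty$.
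\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $V$ for the vertex set of $G$, $n=|V|$, and $N(\cdot)$, $N[\cdot]$ for open and closed neighbourhoods. A graph is \emph{claw-free} if it has no induced $K_{1,3}$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

Let $k\ge1$ and $S\subseteq V$. Initially the vertices of $N[S]$ are \emph{monitored}. Whenever a monitored vertex has at most $k$ unmonitored neighbours, these become monitored. Let $M(S)$ be the final set of monitored vertices. If $M(S)=V$, then $S$ is a \emph{$k$-power dominating set}. The least size of such a set is the \emph{$k$-power domination number} $\gpk(G)$, introduced by Chang, Dorbec, Montassier and Raspaud \cite{CDMR}. The case $k=1$ is ordinary power domination.

\subsection*{Previous results}

For connected claw-free $r$-regular graphs, the bound $\gpk(G)\le n/(r+1)$ was proved for $(k,r)=(1,3)$ by Zhao, Kang and Chang \cite{ZKC}, and for $r=k+2$ in \cite{CDMR}; see also \cite{DHLMR}. Chen, Lu and Ye \cite{CLY22} proved it for $r\in\{k+3,k+4\}$ with $r\le2k+1$, and conjectured it whenever $k+2\le r\le 2k+1$. They recently proved their conjecture.

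\begin{theorem}[Chen, Lu and Ye \cite{CLY26}]\label{thm:CLY}
If $k+2\le r\le 2k+1$, then every connected claw-free $r$-regular graph satisfies $\gpk(G)\le n/(r+1)$, and the bound is tight.
\end{theorem}

The bound $n/(r+1)$ does not extend beyond this range \cite{CLY22,LMW}. For $r>2k+1$, the only sharp result we know of is the bound $(n+1)/5$ of Lu, Mao and Wang \cite{LMW} for the single pair $(k,r)=(1,4)$.

For claw-free graphs that are not regular, we know only of bounds inherited from more general results. One is $\gpk(G)\le n/(k+2)$, valid for all connected graphs of order at least $k+2$ \cite{CDMR,ZKC}. The others are bounds on the domination number, chiefly $2n/(\delta+2)$, which follows from the bound of Li and Virlouvet \cite{LV} on the independence number of a claw-free graph of minimum degree $\delta$.

\subsection*{New results}

For integers $k\ge1$ and $\delta\ge0$, define
\[
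g_k(\delta)=
\begin{cases}
\delta+1 & \text{if } \delta\le 2k+1,\\
2k+2 & \text{if } 2k+1\le\delta\le 3k+2,\\
(\delta+k+2)/2 & \text{if } \delta\ge 3k+2.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Every claw-free graph $G$ of order $n$ and minimum degree at least $\delta$ satisfies
\[
\gpk(G)\le \frac{n}{g_k(\delta)}.
\]
\end{theorem}

The first range extends Theorem~\ref{thm:CLY} from regular graphs to all claw-free graphs, with the same bound. For example, every claw-free graph of minimum degree at least $3$ has power domination number at most $n/4$. At $\delta=2k+1$, the bound $n/(k+2)$ improves to $n/(2k+2)$. The other two ranges lie beyond Theorem~\ref{thm:CLY} even for regular graphs. (For $4$-regular graphs with $k=1$, the bound of \cite{LMW} remains stronger.)

Let $\rho_k(\delta)$ be the supremum of $\gpk(G)/n$ over connected claw-free graphs of minimum degree at least $\delta$. Let $\rho^{\mathrm{reg}}_k(r)$ be the supremum over connected claw-free $r$-regular graphs.

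\begin{theorem}\label{thm:sharp}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item For every $\delta\le 3k+2$ we have $\rho_k(\delta)=1/g_k(\delta)$.
\item Let $\delta\ge3k+2$. Some graph attains equality in Theorem~\ref{thm:main} if and only if $\delta+1$ is an odd multiple of $k+1$. In that case a connected $\delta$-regular graph does.
\item For every $\delta$ we have $\rho_k(\delta)\ge 8/(9g_k(\delta))$. If $\delta\ge 2k^2+3k$, then
\[
\frac{2}{\delta+k+3}\le\rho_k(\delta)\le\frac{2}{\delta+k+2}.
\]
\item If $r$ is sufficiently large in terms of $k$, then
\[
\frac{2}{r+k+4}\le\rho^{\mathrm{reg}}_k(r)\le\frac{2}{r+k+2}.
\]
\end{enumerate}
\end{theorem}

Finally, let $c_k(r)$ be the supremum of $\gpk(G)/n$ over all connected $r$-regular graphs. The second result of \cite{CLY26} is that $c_k(r)\sim(\ln r)/r$ for fixed $k$. Its upper bound does not depend on $k$. A short argument gives the correct dependence.

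\begin{theorem}\label{thm:general}
Every graph of order $n$ and minimum degree at least $\delta\ge k$ satisfies
\[
\gpk(G)\le\frac{n}{\delta+1}\Bigl(1+\ln\frac{\delta+1}{k+1}\Bigr).
\]
Moreover, $c_k(r)=(1+o(1))\ln(r/k)/r$ as $r/k\to\infty$, uniformly in $k\ge1$.
\end{theorem}

The proof of Theorem~\ref{thm:CLY} rests on a symmetry of regular graphs. There $|N[u]\setminus N[v]|=|N[v]\setminus N[u]|$, so propagation across an edge with many common neighbours works in both directions. Without regularity this fails. We use an exchange argument with a weighted potential instead. It occupies Section~\ref{sec:main}, which is the main part of the paper.

\section{Bases and private neighbourhoods}\label{sec:bases}

Throughout the paper we put
\[
q=k+1,\qquad D=\delta+1,\qquad U(S)=V\setminus M(S).
\]
Call a set $L\subseteq V$ \emph{closed} if every vertex of $L$ has either no neighbour or at least $q$ neighbours outside $L$. The set $M(S)$ is closed, and the monitoring process never leaves a closed set containing $N[S]$. Thus $M(S)$ is the smallest closed set containing $N[S]$, and
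\begin{equation}\label{eq:mono}
N[S]\subseteq M(S')\quad\Longrightarrow\quad M(S)\subseteq M(S').
\end{equation}

In this section and the next, $G$ is claw-free and $|N[v]|\ge D$ for every vertex $v$. We often use claw-freeness in the following form:
\begin{equation}\label{eq:claw}
\text{if $y,z$ are distinct nonadjacent neighbours of $v$, then } N[v]\subseteq N[y]\cup N[z].
\end{equation}

\begin{lemma}\label{lem:clique}
If $v\in M(S)$, then $N(v)\cap U(S)$ is empty or is a clique of size at least $q$.
\end{lemma}

\begin{proof}
Suppose the set is nonempty. It has at least $q$ elements because $M(S)$ is closed. Also $v\notin S$, so $v$ became monitored through a neighbour $z$, which either lies in $S$ or applied the propagation rule. In both cases $N[z]\subseteq M(S)$. Two nonadjacent vertices of $N(v)\cap U(S)$ would form, with $z$, a claw centred at $v$.
\end{proof}

For the induction we need a relative version of minimum $k$-power dominating sets. Call a set $S_0$ \emph{optimal} if every set $S$ with $|S|\le|S_0|$ and $M(S)\supseteq M(S_0)$ satisfies $|S|=|S_0|$ and $M(S)=M(S_0)$. These sets $S$ are then called the \emph{bases} of $W=M(S_0)$. A minimum $k$-power dominating set is optimal, and the bases of $V$ are exactly the minimum $k$-power dominating sets.

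For a basis $S$ of $W$ and $s\in S$, define
\[
F_s=U(S-s),\qquad Q_s=N[s]\cap F_s,\qquad P_s=N[s]\setminus N[S-s].
\]
Clearly $Q_s\subseteq P_s$. Also $Q_s\ne\emptyset$, since otherwise \eqref{eq:mono} would give $M(S-s)\supseteq W$.

\begin{lemma}\label{lem:basis}
Let $S$ be a basis of $W$ and let $s\in S$.
\begin{enumerate}[(a)]
\item If $s\notin F_s$ and $f\in Q_s$, then $S-s+f$ is a basis of $W$, and $f\notin N[S-s]$.
\item $W$ has an independent basis.
\item $|Q_s|\ge\min\{q,D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:clique}, $Q_s$ is a clique. So $N[s]\subseteq M(S-s)\cup N[f]$, and \eqref{eq:mono} gives $M(S-s+f)\supseteq W$. Also $f\notin N[S-s]$ because $f\in F_s$.

(b) Take a basis spanning as few edges as possible. If one of its vertices $s$ had a neighbour in the basis, then $s\notin F_s$, and (a) would give a basis spanning fewer edges.

(c) If $s\notin F_s$, apply Lemma~\ref{lem:clique} to $s$. If $N[s]\subseteq F_s$, then $|Q_s|\ge D$. Otherwise $s\in F_s$ and $s$ has a neighbour $x\notin F_s$. Then $N(x)\cap F_s$ is a clique of size at least $q$ containing $s$, so it lies in $Q_s$.
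\end{proof}

Part (b) is an analogue of the theorem of Allan and Laskar \cite{AL} that a claw-free graph has an independent minimum dominating set.

Let $S$ be an independent basis. For distinct $s,t\in S$ put $X_{st}=N(s)\cap N(t)$. No vertex has three neighbours in $S$. Hence the sets $P_s$ and $X_{st}$ (one for each unordered pair) are pairwise disjoint, their union is $N[S]$, and
\begin{equation}\label{eq:partition}
N[s]=P_s\cup\bigcup_{t\in S-s}X_{st}.
\end{equation}
By \eqref{eq:claw},
\begin{equation}\label{eq:shared}
N[x]\subseteq N[s]\cup N[t]\qquad\text{for every }x\in X_{st}.
\end{equation}

The third range of Theorem~\ref{thm:main} now follows by refining the double count behind the bound $2n/(\delta+2)$.

\begin{proposition}\label{prop:large}
If $D\ge q$, then $\gpk(G)\le 2n/(D+q)$.
\end{proposition}

\begin{proof}
Let $S$ be an independent basis of $V$. By \eqref{eq:partition} and Lemma~\ref{lem:basis}(c),
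\begin{equation}\label{eq:count}
2n\ge 2|N[S]|=\sum_{s\in S}\bigl(|N[s]|+|P_s|\bigr)\ge (D+q)|S|.
\end{equation}
Since $|S|=\gpk(G)$, the result follows.
\end{proof}

\section{The first two ranges}\label{sec:main}

Put $\mu=\min\{D,2q\}$. Applied to a minimum $k$-power dominating set, the next proposition gives $\gpk(G)\le n/\mu$. Together with Proposition~\ref{prop:large}, it proves Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:small}
Every optimal set $S_0$ satisfies $|M(S_0)|\ge\mu|S_0|$.
\end{proposition}

Suppose not, and take a counterexample $S_0$ with $m=|S_0|$ as small as possible. Put $W=M(S_0)$. Then $m\ge1$ and $|W|<\mu m$. In this section, ``basis'' means basis of $W$. We shall find a basis $S$ with $|N[S]|\ge\mu m$, which is a contradiction.

\subsection{A consequence of minimality}

\begin{claim}\label{cl:peel}
For every basis $S$ and every $s\in S$, there is a set $S^*$ such that
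\[
M(S-s)\subseteq M(S^*)\subsetneq M(S^*+s)=W
\qquad\text{and}\qquad |W\setminus M(S^*)|<\mu .
\]
\end{claim}

\begin{proof}
Consider all sets $S'$ with $|S'|\le m-1$ and $M(S')\supseteq M(S-s)$. For each of them, \eqref{eq:mono} gives $M(S'+s)\supseteq W$. So $S'+s$ is a basis, $|S'|=m-1$, and $M(S')\subsetneq W$. Among these sets choose $S^*$ with $|M(S^*)|$ maximum. Then $S^*$ is optimal. By the minimality of $m$ we have $|M(S^*)|\ge\mu(m-1)$, and so $|W\setminus M(S^*)|<\mu$.
\end{proof}

\subsection{A weight on the vertices}

Let $A=\{v\in V:N[v]\subseteq W\}$. Every basis lies in $A$. By \eqref{eq:shared}, so does every set $X_{st}$ arising from an independent basis. For $v\in A$, define
\[
w(v)=\min\bigl\{\,|N[v]\cap N[y]\cap N[z]| : y,z\in N[v]\cap A\,\bigr\}.
\]
This weight depends on $W$, but not on the choice of a basis.

\begin{claim}\label{cl:weight}
Let $S$ be a basis and let $s\in S$ satisfy $s\notin F_s$. Then some $f\in Q_s$ satisfies
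\[
|N[f]\cap F_s|+w(f)\ge 2q.
\]
\end{claim}

\begin{proof}
Take $S^*$ from Claim~\ref{cl:peel} and put $E=W\setminus M(S^*)$. Then $E\subseteq U(S^*)\subseteq F_s$ and $|E|<\mu$. We have $s\in M(S^*)$. The set $C=N(s)\cap U(S^*)$ is nonempty because $M(S^*+s)\neq M(S^*)$. By Lemma~\ref{lem:clique}, $C$ is a clique with $|C|\ge q$. Since $N[s]\subseteq W$, we have $C\subseteq E\cap Q_s$.

Choose $f\in C$ with $|N[f]\cap E|$ maximum, and put $J=N[f]\cap E$. Then $C\subseteq J$. By Lemma~\ref{lem:basis}(a), $f$ belongs to a basis. Hence $f\in A$ and $J=N[f]\cap U(S^*)$. We show that
\begin{equation}\label{eq:kernel}
|N[y]\cap J|\ge q\qquad\text{for every }y\in N[f]\cap A.
\end{equation}

If $y\in C$, then $C\subseteq N[y]\cap J$.

If $y\notin J$, then $y\in M(S^*)$. By Lemma~\ref{lem:clique}, $N(y)\cap U(S^*)$ is a clique of size at least $q$ containing $f$, so it lies in $J$.

It remains to consider $y\in J\setminus C$. We have $N[y]\subseteq W$ and $|N[y]|\ge D>|E|$, so $y$ has a neighbour $z\in M(S^*)$. By Lemma~\ref{lem:clique}, $C'=N(z)\cap U(S^*)$ is a clique of size at least $q$ containing $y$. As $C'\subseteq N[y]\subseteq W$, we get $C'\subseteq E$. Since $|E|<2q$, there is a vertex $f'\in C\cap C'$. The choice of $f$ gives
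\[
|J|\ge|N[f']\cap E|\ge|C\cup C'|,
\]
and therefore $|J\setminus C|\ge|C'\setminus C|$. The vertices of $J\setminus C$ are neighbours of $f$ outside $N[s]$, and $s$ is a neighbour of $f$. So $J\setminus C$ is a clique, by claw-freeness. Hence
\[
|N[y]\cap J|\ge|J\setminus C|+|C\cap C'|\ge|C'|\ge q.
\]
This proves \eqref{eq:kernel}.

By \eqref{eq:kernel}, any $y,z\in N[f]\cap A$ satisfy $|J\cap N[y]\cap N[z]|\ge 2q-|J|$. Thus $w(f)\ge 2q-|J|$. The claim follows because $J\subseteq N[f]\cap F_s$.
\end{proof}

\subsection{An extremal basis}

From now on, fix an independent basis $S$ that maximizes
\[
\Psi(S)=|N[S]|+\sum_{s\in S}w(s)
\]
among all independent bases.

Let $x\in X_{st}$. Then $x\in N[t]\subseteq M(S-s)$, so $x\notin F_s$. Say that $x$ is \emph{attached to $s$} if it has a neighbour in $F_s$. In that case it has at least $q$ such neighbours, by Lemma~\ref{lem:clique}. None of them lies in $N[t]$, so they all lie in $N[s]$, by \eqref{eq:shared}. Thus
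\begin{equation}\label{eq:attached}
\text{if $x$ is attached to $s$, then } |N(x)\cap P_s|\ge|N(x)\cap Q_s|\ge q.
\end{equation}
The choice of $S$ controls the vertices that are not attached.

\begin{claim}\label{cl:unattached}
If $x\in X_{st}$ is not attached to $s$, then at least $2q-|P_s|$ neighbours of $x$ lie in $X_{st}$ and are attached to $s$.
\end{claim}

\begin{proof}
We have $N[x]\cap F_s=\emptyset$, and in particular $s\notin F_s$. Take $f\in Q_s$ from Claim~\ref{cl:weight}. By Lemma~\ref{lem:basis}(a), $S'=S-s+f$ is an independent basis. Put
\[
T=N[s]\cap N[x]\cap N[f],\qquad P'=N[f]\setminus N[S-s].
\]
Since $x,f\in N[s]\cap A$, we have $w(s)\le|T|$. The set $P'$ contains both $N[f]\cap F_s$ and $T\cap P_s$. These two sets are disjoint, because $T\subseteq N[x]$. The inequality $\Psi(S)\ge\Psi(S')$ and Claim~\ref{cl:weight} now give
\[
|P_s|+|T|\ \ge\ |P_s|+w(s)\ \ge\ |P'|+w(f)\ \ge\ 2q+|T\cap P_s|.
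\]
Hence $|T\setminus P_s|\ge 2q-|P_s|$.

Let $z\in T\setminus P_s$. By \eqref{eq:partition}, $z\in X_{su}$ for some $u\in S-s$. As $x$ and $f$ are distinct and nonadjacent, $z$ differs from both. So $x,f,u$ are three distinct neighbours of $z$, and $f$ is adjacent to neither $x$ nor $u$. By claw-freeness $x$ is adjacent to $u$, which forces $u=t$. Thus $z$ is a neighbour of $x$ in $X_{st}$. It is attached to $s$ because it is adjacent to $f\in F_s$.
\end{proof}

Call $s\in S$ \emph{small} if $|P_s|<2q$.

\begin{claim}\label{cl:pair}
If $s,t\in S$ are distinct and small, and $X_{st}\ne\emptyset$, then $|P_s|+|P_t|+|X_{st}|\ge 4q$.
\end{claim}

\begin{proof}
Write $X=X_{st}$ and $R=P_s\cup P_t\cup X$. Put $a=2q-|P_s|>0$ and $b=2q-|P_t|>0$. Suppose that $|R|<4q$, that is,
\begin{equation}\label{eq:poor}
|X|<a+b.
\end{equation}
Let $B_s$ and $B_t$ be the sets of vertices of $X$ attached to $s$ and to $t$, respectively, and let $Z=B_s\cap B_t$. For $z\in Z$ put
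\[
S_z=S-s-t+z,\qquad U_z=U(S_z),\qquad Y_z=U_z\cap X.
\]
The set $U_z$ is disjoint from $N[z]$ and from $N[S-s-t]$. So $s,t\in M(S_z)$, and \eqref{eq:partition} gives
\begin{equation}\label{eq:inside}
U_z\cap N[s]\subseteq P_s\cup X,\qquad U_z\cap N[t]\subseteq P_t\cup X.
\end{equation}

\smallskip
\noindent\emph{(i) For every $z\in Z$ we have $|U_z\cap R|\ge q$ and $|Y_z|\ge\max\{a,b\}$.}

Suppose that $s$ has no neighbour in $U_z$. Then $U_z\cap X=\emptyset$, so all neighbours of $t$ in $U_z$ lie in $P_t\setminus N[z]$. By \eqref{eq:attached} there are at most $|P_t|-q<q$ of them, so by Lemma~\ref{lem:clique} there are none. Then $N[S]\subseteq M(S_z)$, and hence $W\subseteq M(S_z)$. This is impossible, since $|S_z|=m-1$.

So $s$ has a neighbour in $U_z$, and hence at least $q$ of them. They lie in $P_s\cup X$, and by \eqref{eq:attached} at most $|P_s|-q=q-a$ of them lie in $P_s$. Thus $|U_z\cap R|\ge q$ and $|Y_z|\ge a$. By symmetry $|Y_z|\ge b$.

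\smallskip
\noindent\emph{(ii) $Z$ is a clique. In particular, $Y_z\cap Z=\emptyset$ for every $z\in Z$.}

If $z,z'\in Z$ are distinct and nonadjacent, then $X\subseteq N[s]\subseteq N[z]\cup N[z']$ by \eqref{eq:claw}. So $Y_z\cap Y_{z'}=\emptyset$, and (i) contradicts \eqref{eq:poor}.

\smallskip
\noindent\emph{(iii) We have $|B_s|\ge a$, $|B_t|\ge b$ and $Z\neq\emptyset$.}

By Claim~\ref{cl:unattached}, either $B_s=X$ or $|B_s|\ge a$. Likewise, either $B_t=X$ or $|B_t|\ge b$. In particular, both sets are nonempty. If $B_s=X$, then $Z=B_t\ne\emptyset$, and (i) gives $|B_s|=|X|\ge a$. So $|B_s|\ge a$ in all cases, and by symmetry $|B_t|\ge b$. Now \eqref{eq:poor} gives $Z\ne\emptyset$.

\smallskip
\noindent\emph{(iv) For every $z\in Z$ we have $Y_z\setminus B_s\ne\emptyset$ and $Q_s\cup Q_t\subseteq N[z]$.}

Since $|Y_z|+|B_t|\ge a+b>|X|$, there is a vertex $y\in Y_z\cap B_t$. By (ii), $y\notin B_s$, so $N[y]\cap Q_s=\emptyset$. The vertices $y$ and $z$ are distinct nonadjacent neighbours of $s$, so \eqref{eq:claw} gives $Q_s\subseteq N[z]$. By symmetry $Q_t\subseteq N[z]$.

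\smallskip
Now fix $z\in Z$ and $y\in Y_z\setminus B_s$. By Claim~\ref{cl:unattached}, $|N(y)\cap B_s|\ge a$. Together with $|B_t|\ge b$ and \eqref{eq:poor}, this yields a vertex $z'\in N(y)\cap Z$. By (ii), $z'\in N[z]\subseteq M(S_z)$. Since $z'$ has the neighbour $y$ in $U_z$, Lemma~\ref{lem:clique} gives $|N(z')\cap U_z|\ge q$. By \eqref{eq:shared} and \eqref{eq:inside}, $N(z')\cap U_z\subseteq R$. Using also \eqref{eq:attached} and (i), we see that
\[
Q_s,\qquad Q_t,\qquad N(z')\cap U_z,\qquad U_{z'}\cap R
\]
are four subsets of $R$, each of size at least $q$.

They are pairwise disjoint. The first two lie in the disjoint sets $P_s$ and $P_t$. By (iv) they also lie in $N[z]\cap N[z']$, so they miss both $U_z$ and $U_{z'}$. The third lies in $N[z']$, so it misses the fourth. Hence $|R|\ge4q$, a contradiction.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
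We assign pairwise disjoint subsets of $N[S]$ to the vertices of $S$. Give $P_s$ to $s$. If exactly one of $s,t$ is small, give all of $X_{st}$ to the small one. If both are small and $X_{st}\ne\emptyset$, split $X_{st}$ so that $s$ receives at least $2q-|P_s|$ of its vertices and $t$ receives at least $2q-|P_t|$. This is possible by Claim~\ref{cl:pair}.

A vertex that is not small receives at least $2q$ vertices. So does a small vertex that has a common neighbour with another small vertex. Every remaining vertex $s$ receives all of $N[s]$, by \eqref{eq:partition}, and hence at least $D$ vertices. Therefore $|W|\ge|N[S]|\ge\mu m$, contrary to the choice of $S_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Sharpness}

\begin{lemma}\label{lem:complement}
Let $B$ be a triangle-free graph without isolated vertices. Suppose that, for all vertices $u,v$, the set $N_B(v)\setminus N_B(u)$ is empty or has at least $q$ elements. Then the complement $G$ of $B$ is claw-free, and $\gpk(G)\ge2$.
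\end{lemma}

\begin{proof}
The graph $G$ has no independent set of size three, so it is claw-free. For every vertex $v$ we have $V\setminus N_G[v]=N_B(v)\neq\emptyset$. If $u\in N_G[v]$, then the $G$-neighbours of $u$ outside $N_G[v]$ form the set $N_B(v)\setminus N_B(u)$. So $N_G[v]$ is closed, and $M(\{v\})\ne V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All upper bounds follow from Theorem~\ref{thm:main}.

\smallskip
\noindent\emph{A construction for $D\ge3q$.}
Lemma~\ref{lem:complement} applies when $B$ is a disjoint union of complete bipartite graphs whose parts all have size at least $q$. If $B$ has at least two components, its complement $G$ is connected.

Write $D=(2j-1)q+h$ with $j\ge2$ and $0\le h\le 2q-1$, and put $e=\lceil h/(2j-1)\rceil$. The number $n=D+q+e$ satisfies $2jq\le n\le 2j(q+e)$. So we may take $B$ with $n$ vertices and $j$ components, with all part sizes between $q$ and $q+e$. Then $|N_G[v]|\ge n-(q+e)=D$ for every $v$.

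Alternatively, take $B$ to be $j+1$ copies of $K_{q,q}$. Then $n=D+q+(2q-h)$, and $|N_G[v]|=(2j+1)q\ge D$. Hence
\begin{equation}\label{eq:lower}
\rho_k(\delta)\ge\frac{2}{D+q+\varepsilon},\qquad\text{where }\varepsilon=\min\{e,\,2q-h\}.
\end{equation}
If $h=0$, the first graph is connected and $\delta$-regular, and attains equality in Theorem~\ref{thm:main}.

\smallskip
\noindent\emph{(a)} For $\delta\le2k+1$, take $K_{\delta+1}$. For $2k+1\le\delta\le3k+2$, take the complement of two disjoint copies of $K_{q,q}$. It is $(3k+2)$-regular, has order $4k+4$, and has $\gpk\ge2$.

\smallskip
\noindent\emph{(b)} The case $h=0$ above gives sufficiency. Conversely, suppose that $D\ge3q$ and that $G$ attains equality. By \eqref{eq:count}, \emph{every} independent basis $S$ of $V$ satisfies
\[
N[S]=V,\qquad |N[s]|=D,\qquad |P_s|=q\qquad(s\in S).
\]
Then $Q_s\subseteq F_s\subseteq V\setminus N[S-s]=P_s$ and $|Q_s|\ge q$, so $F_s=P_s$. As $D>q$, the vertex $s\in P_s$ has a neighbour outside $P_s$. Lemma~\ref{lem:clique} now shows that $P_s$ is a clique, and that every other vertex is adjacent to all or none of it. So every $v\in P_s$ satisfies $N[v]=N[s]$. Conversely, $N[v]=N[s]$ implies $v\in P_s$. Writing $[v]=\{u:N[u]=N[v]\}$, we have shown that
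\begin{equation}\label{eq:twins}
V\setminus N[S-s]=[s]\quad\text{and}\quad |[s]|=q
\end{equation}
for every independent basis $S$ of $V$ and every $s\in S$.

Fix such a basis, and let $x\in X_{st}$. Since $x$ is adjacent to all of $P_s\cup P_t$, the vertices not dominated by $S-s-t+x$ are exactly those of $X_{st}\setminus N[x]$. As $S$ is minimum, there is such a vertex $y$. The set $S-s-t+x+y$ is independent, and it is dominating by \eqref{eq:claw}. So it is an independent basis, and \eqref{eq:twins} gives
\[
X_{st}\setminus N[x]=[y],\qquad X_{st}\setminus N[y]=[x],\qquad |[x]|=|[y]|=q.
\]
Thus, in the complement of $G[X_{st}]$, the component containing $x$ has vertex set $[x]\cup[y]$, of size $2q$. Since $x$ was arbitrary, $2q$ divides $|X_{st}|$. By \eqref{eq:partition}, $D=q+\sum_{t\in S-s}|X_{st}|$ is an odd multiple of $q$.

\smallskip
\noindent\emph{(c)} If $\delta\ge2k^2+3k$, then $D\ge(2q-1)q\ge3q$. So $j\ge q$ and $e\le1$, and \eqref{eq:lower} gives $\rho_k(\delta)\ge2/(\delta+k+3)$.

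For the bound $8/(9g_k(\delta))$ we may assume $D\ge3q$, by (a). By \eqref{eq:lower} it suffices to show that $D+q\ge8\varepsilon$. If $\varepsilon\le1$, this follows from $D+q\ge4q\ge8$. Suppose $\varepsilon\ge2$. From $\varepsilon\le\lceil h/3\rceil$ we get $h\ge3\varepsilon-2$, and then $2q\ge h+\varepsilon\ge4\varepsilon-2$. Hence
\[
D+q\ge4q+h\ge11\varepsilon-6\ge8\varepsilon .
\]

\smallskip
\noindent\emph{(d)} Let $d$ be the even number in $\{k+2,k+3\}$. For fixed even $d\ge4$, the probability that a uniformly random $d$-regular graph on $n$ vertices has girth at least five tends to a positive limit as $n\to\infty$ \cite{Bol,Wor}. So for every large $r$ there is a $d$-regular graph $B$ of girth at least five on $n=r+1+d\le r+k+4$ vertices. Distinct vertices $u,v$ have at most one common neighbour in $B$, so $|N_B(v)\setminus N_B(u)|\ge d-1\ge q$. The complement of $B$ is $r$-regular, and it is connected once $r\ge n/2$. Now apply Lemma~\ref{lem:complement}.
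\end{proof}

The next two remarks use an observation from \cite{CLY22}. Replace each vertex of a claw-free graph $G_0$ by a clique of size at least $q$, and join the cliques of adjacent vertices completely. The resulting graph $G$ is claw-free. Every set $N[S]$ in $G$ is a union of these cliques, and so is closed. Hence $\gpk(G)$ equals the domination number $\gamma(G_0)$.

\begin{remark}
The asymptotic constant $2$ in Theorem~\ref{thm:sharp}(d) is not caused by small graphs. Let $j,p\ge2$. Take $p$ copies of $K_{j,j}$, delete an edge $x_iy_i$ from the $i$th copy, and add the edges $y_ix_{i+1}$ cyclically. Let $G_0$ be the line graph of this connected $j$-regular graph. In the $i$th copy, the vertices other than $x_i,y_i$ span a $K_{j-1,j-1}$. A set of edges dominating its edges must cover one of its sides, and so contains at least $j-1$ edges of that copy. With cliques of size $q$, we obtain arbitrarily large connected claw-free $r$-regular graphs, where $r=(2j-1)q-1$, such that
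\[
\frac{\gpk(G)}{n}\ge\frac{j-1}{qj^2}\ge\frac1{q(j+2)}=\frac{2}{r+5k+6}.
\]
\end{remark}

\begin{remark}
We have not determined $\rho_k(\delta)$ exactly when $\delta>3k+2$ and $\delta+1$ is not an odd multiple of $k+1$. The lower bound $2/(\delta+k+3)$ is not always the answer. Take $G_0=K_3\,\square\,K_3$, which has domination number $3$. Use cliques of size $3$ at $(1,2),(1,3),(2,1),(3,1)$, and cliques of size $2$ elsewhere. This gives a graph of order $22$ and minimum degree $11$. So $2/15<3/22\le\rho_1(11)\le 1/7$.
\end{remark}

\section{Graphs that may contain claws}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We adapt the standard probabilistic bound for the domination number \cite[Chapter~1]{AS}. Let $S\subseteq V$ and suppose that $u\in U(S)$. Either $N[u]\subseteq U(S)$, or $u$ has a monitored neighbour, which then has at least $q$ neighbours in $U(S)$. Since $D\ge q$, in both cases we can add one vertex to $S$ and monitor at least $q$ new vertices. Repeating this step gives
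\[
\gpk(G)\le|S|+\frac{|V\setminus N[S]|}{q}\qquad\text{for every }S\subseteq V.
\]
Put each vertex in $S$ independently with probability $p=\ln(D/q)/D\in[0,1]$. Taking expectations,
\[
\gpk(G)\le pn+\frac{n\exp(-pD)}{q}=\frac nD\Bigl(1+\ln\frac Dq\Bigr).
\]
In particular, $c_k(r)\le(\ln(r/k)+O(1))/r$ for $r\ge k$, with an absolute implied constant.

For the lower bound we use the construction of \cite{CLY26} and check that it is uniform in $k$. Let $q'$ be the even number in $\{q,q+1\}$, and put $d=\lfloor r/q'\rfloor$. There are $d$-regular graphs $H$ with $\gamma(H)\ge(1-o(1))|V(H)|(\ln d)/d$ as $d\to\infty$ \cite{AW}. Passing to a component, we may take $H$ connected. Replace each vertex of $H$ by a block that induces an $(r-q'd)$-regular graph on $q'$ vertices; such a graph exists because $q'$ is even and $0\le r-q'd<q'$. Join the blocks of adjacent vertices completely. The resulting graph $G$ is connected and $r$-regular.

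If $S$ misses the blocks of all vertices in $N_H[v]$, then the complement of the block of $v$ is a closed set containing $N_G[S]$. Hence $\gpk(G)\ge\gamma(H)$, and
\[
c_k(r)\ge(1-o(1))\frac{\ln d}{q'd}\ge(1-o(1))\frac{\ln d}{r},
\]
where the error term depends only on $d$. Since $k\le q'\le3k$, we have $d\to\infty$ and $\ln d=\ln(r/k)+O(1)$ as $r/k\to\infty$, uniformly in $k$.
\end{proof}

\end{document}
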